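\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\absv}[1]{\left\lvert#1\right\rvert_v}
\newcommand{\Abb}{\mathbb A}
\newcommand{\Fbb}{\mathbb F}
\newcommand{\Kbb}{\mathbb K}
\newcommand{\Rbb}{\mathbb R}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}

\title[Apartments of positive flags]{Apartments of positive flags\\ from a three-term relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\noindent
\textbf{Abstract:} A positive triple of flags over an ordered valued field spans three apartments in a Euclidean building. Martone computed their intersections from the Fock--Goncharov triple ratios. We derive his theorem directly from a three-term relation between linear forms and the ultrametric inequality. We also give short proofs of his shearing and monotonicity theorems.
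\tableofcontents

\section{Introduction}\label{sec:intro}

Let $S$ be a closed oriented surface of genus at least two. Morgan and Shalen \cite{MS} interpreted degenerations of hyperbolic structures on $S$ as actions of $\pi_1(S)$ on $\Rbb$-trees. For representations into $\mathrm{PSL}(d,\Rbb)$, Teichm\"uller space is replaced by the Hitchin component \cite{Hit}. In Parreau's compactification of this component \cite{Par2}, the tree becomes a Euclidean building $\Bcal_d$ defined over a valued field $\Fbb$, the asymptotic cone of $\Rbb$.

A Hitchin representation comes with an equivariant curve of flags in $\Rbb^d$ \cite{FG,Lab}. Cyclically ordered tuples on this curve are \emph{positive}: their triple ratios $X_{a,b,c}$ and double ratios $Z_i$ are positive numbers \cite{FG}. Along a sequence of representations, such tuples converge to tuples of flags in $\Fbb^d$. Two transverse flags $E,G$ in $\Fbb^d$ span an apartment $\Acal_{EG}$ of $\Bcal_d$, and Martone \cite{Mar} determined how these apartments meet when the limiting tuple is positive. The purpose of this paper is to give a simpler proof of his results.

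We work over any ordered field $\Kbb$ with a valuation $v\colon\Kbb\to\Rbb\cup\{\infty\}$ such that
\begin{equation}\label{eqn:compatible}
v(x+y)=\min\{v(x),v(y)\}\qquad\text{for all }x,y\geq 0.
\end{equation}
The statements of \cite{Mar} about ultralimits are the case $\Kbb=\Fbb$; see \S\ref{ssec:cones}. Apartments are parametrized by $\Abb^{d-1}=\{x\in\Rbb^d\colon x_1+\dots+x_d=1\}$. The line $F^{(1)}$ of a third flag $F$ selects a preferred parametrization $\varphi_{EG}\colon\Abb^{d-1}\to\Acal_{EG}$ (Definition \ref{def:marking}). The main theorem is the following.

\begin{thm}[{\cite[Thms. 1.1 and 5.7]{Mar}}]\label{intro:triple}
Let $(E,F,G)$ be a positive triple of flags in $\Kbb^d$ with triple ratios $X_{a,b,c}$, and let $x\in\Abb^{d-1}$. The point $\varphi_{EG}(x)$ lies in $\Acal_{EF}$ if and only if
\begin{equation}\label{eqn:cone1}
x_k-x_{k+1}\ \geq\ \max_{0\leq j<k}\ \sum_{b=1}^{j}v(X_{d-k,\,b,\,k-b})\qquad\text{for }1\leq k<d.
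\end{equation}
It lies in $\Acal_{FG}$ if and only if
\begin{equation}\label{eqn:cone2}
x_k-x_{k+1}\ \leq\ \min_{0\leq j<d-k}\ \sum_{b=1}^{j}v(X_{d-k-b,\,b,\,k})\qquad\text{for }1\leq k<d.
\end{equation}
\end{thm}

Empty sums are zero. The displayed inequalities in \cite{Mar} contain a misprint in the order of the factors, which is corrected above; see Remark \ref{rmk:order}. Two further theorems deal with more than three flags.

\begin{thm}[{Shearing, \cite[Thm. 1.2]{Mar}}]\label{intro:shear}
Let $(E,F,G,H)$ be a positive quadruple of flags in $\Kbb^d$. Let $\varphi_{EG}$ and $\varphi'_{EG}$ be the parametrizations of $\Acal_{EG}$ selected by $F$ and by $H$. Then $\varphi_{EG}^{-1}\circ\varphi'_{EG}$ is the translation by the vector $z$ with $z_1+\dots+z_d=0$ and $z_{k+1}-z_k=v(Z_{d-k}(E,F,G,H))$ for $1\leq k<d$.
\end{thm}

\begin{thm}[{Monotonicity, \cite[Thm. 1.3]{Mar}}]\label{intro:mono}
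Let $(F_1,\dots,F_t)$ be a positive tuple of flags in $\Kbb^d$, and write $\Acal_{ij}=\Acal_{F_iF_j}$. If $i_1\leq i_2\leq i_3<j_3\leq j_2\leq j_1$ after a cyclic relabeling, then $\Acal_{i_1j_1}\cap\Acal_{i_3j_3}\subseteq\Acal_{i_2j_2}$.
\end{thm}

For $d=3$, Theorems \ref{intro:triple} and \ref{intro:shear} go back to Parreau \cite{Par3,Par4}, who does not assume positivity. The proof in \cite{Mar} for general $d$ factors a change of basis into snake moves and controls the ultralimits of the snake bases. It then applies Parreau's algorithm for intersecting apartments \cite{Par1}, removes redundant inequalities by total nonnegativity, and follows the remaining ones through the moves by induction on $d$.

Our proof of Theorem \ref{intro:triple} needs none of these steps. We arrange the linear forms that vanish on the hyperplanes $E^{(a)}+F^{(b)}+G^{(c)}$ in a triangle, and scale them so that two neighbors in a row differ by a multiple of a form in the previous row. A point of $\Acal_{EG}$ is a norm. It belongs to $\Acal_{EF}$ if each of these multipliers is small enough, and only if their sum along each row is small enough. The multipliers in a row have the same sign, so the two conditions coincide. The whole argument consists of Lemma \ref{lem:relation}, Lemma \ref{lem:adapted} and \S\ref{ssec:triples}.

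Several ingredients come from earlier work. The three-term relation underlies the snakes of Fock and Goncharov \cite[\S 9]{FG}; see also \cite[App. A]{GMN}. Up to sign, the row sums are the terms of the potential of Goncharov and Shen \cite[\S 3.1]{GS}, who use the tropicalized potential to detect integral configurations of flags. That one inequality per simple root suffices is Martone's observation, and we keep his reduction of Theorem \ref{intro:mono} to two special cases. The factorization of a cross ratio in Lemma \ref{lem:cross} follows Martone and Zhang \cite[Lem. 3.6]{MZ}. Our contribution is the direct comparison of norms in Proposition \ref{prop:key} and Lemma \ref{lem:opposite}. The only outside result in the proofs is Theorem \ref{thm:FG}, which is needed only for monotonicity.

\section{Flags and positivity}\label{sec:flags}

\subsection{Triple and double ratios}\label{ssec:ratios}

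A \emph{flag} $E$ in $\Kbb^d$ is a chain of subspaces $E^{(0)}\subset\dots\subset E^{(d)}$ with $\dim E^{(i)}=i$. A \emph{basis of $E$} is a basis $e_1,\dots,e_d$ whose first $i$ vectors span $E^{(i)}$ for every $i$. We put $e^{(i)}=e_1\wedge\dots\wedge e_i$, use the letters $f,g,h$ in the same way for flags $F,G,H$, and identify $\bigwedge^d\Kbb^d$ with $\Kbb$.

A tuple $(F_1,\dots,F_t)$ has the \emph{maximum span property} if every sum $F_1^{(a_1)}+\dots+F_t^{(a_t)}$ has dimension $\min\{a_1+\dots+a_t,d\}$. All tuples below have this property, so the determinants we divide by are non-zero.

For a triple $(E,F,G)$ and $a+b+c=d$, set $\Delta_{a,b,c}=e^{(a)}\wedge f^{(b)}\wedge g^{(c)}$. The \emph{triple ratios} are
\[
X_{a,b,c}(E,F,G)=\frac{\Delta_{a-1,b,c+1}\,\Delta_{a,b+1,c-1}\,\Delta_{a+1,b-1,c}}{\Delta_{a+1,b,c-1}\,\Delta_{a,b-1,c+1}\,\Delta_{a-1,b+1,c}},\qquad a,b,c\geq1.
\]
The \emph{double ratios} of a quadruple are
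\[
Z_i(E,F,G,H)=-\frac{e^{(i)}\wedge g^{(d-i-1)}\wedge f_1}{e^{(i)}\wedge g^{(d-i-1)}\wedge h_1}\cdot\frac{e^{(i-1)}\wedge g^{(d-i)}\wedge h_1}{e^{(i-1)}\wedge g^{(d-i)}\wedge f_1},\qquad 1\leq i<d.
\]
Neither depends on the bases. Equivalently, if $u_k$ is any non-zero linear form that vanishes on $E^{(d-k)}+G^{(k-1)}$, then
\begin{equation}\label{eqn:Z}
Z_{d-k}(E,F,G,H)=-\frac{u_k(f_1)\,u_{k+1}(h_1)}{u_k(h_1)\,u_{k+1}(f_1)}.
\end{equation}
The definitions give the symmetries
\begin{equation}\label{eqn:sym}
\begin{gathered}
X_{a,b,c}(E,F,G)=X_{b,c,a}(F,G,E)=X_{c,b,a}(G,F,E)^{-1},\\
Z_i(E,F,G,H)=Z_{d-i}(G,H,E,F)=Z_i(E,H,G,F)^{-1}.
\end{gathered}
\end{equation}

\subsection{Positive tuples}

\begin{definition}\label{def:positive}
A tuple of flags is \emph{positive} if it has the maximum span property, all its triples have positive triple ratios, and all its cyclically ordered quadruples have positive double ratios.
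\end{definition}

By \eqref{eqn:sym}, positivity is preserved by cyclic permutations and by reversal of the order. It also passes to subtuples. Fock and Goncharov proved that it can be tested on a single triangulation of a polygon. We need the case of a quadrilateral.

\begin{thm}[{\cite[\S\S 9--10]{FG}}]\label{thm:FG}
A quadruple $(E,F,G,H)$ with the maximum span property is positive as soon as all $X_{a,b,c}(E,F,G)$, $X_{a,b,c}(E,G,H)$ and $Z_i(E,F,G,H)$ are positive.
\end{thm}

This holds over every ordered field, because the coordinates for the other diagonal are given by subtraction-free rational expressions in these ones.

\subsection{The three-term relation}\label{ssec:relation}

Let $V=(\Kbb^d)^*$, and write $P^\perp\subset V$ for the annihilator of a subspace $P$. Fix a triple $(E,F,G)$ and a basis of $E$. For $0\leq j<k\leq d$, define $u_{k,j}\in V$ by
\[
u_{k,j}\ \text{ vanishes on }\ E^{(d-k)}+F^{(j)}+G^{(k-1-j)},\qquad u_{k,j}(e_{d-k+1})=1.
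\]
The two ends of the $k$-th row are denoted by
\[
u_k^G=u_{k,0},\qquad u_k^F=u_{k,k-1}.
\]
The form $u_k^G$ does not depend on $F$, and $u_k^F$ does not depend on $G$. Both $(u_1^G,\dots,u_k^G)$ and $(u_1^F,\dots,u_k^F)$ are bases of $W_k:=(E^{(d-k)})^\perp$.

\begin{lem}\label{lem:relation}
For $0\leq j<k<d$ we have
\begin{equation}\label{eqn:relation}
u_{k+1,j+1}-u_{k+1,j}=t_{k,j}\,u_{k,j},
\end{equation}
where
\begin{equation}\label{eqn:t}
t_{k,0}=-\frac{u^G_{k+1}(f_1)}{u^G_k(f_1)},\qquad t_{k,j}=t_{k,0}\prod_{b=1}^jX_{d-k,b,k-b}(E,F,G)^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Put $a=d-k$ and $c=k-1-j$. The forms $u_{k+1,j+1}$ and $u_{k+1,j}$ both vanish on $E^{(a-1)}+F^{(j)}+G^{(c)}$, and they agree on $e_a$. Their difference therefore vanishes on $E^{(a)}+F^{(j)}+G^{(c)}=\ker u_{k,j}$, so it equals $t_{k,j}u_{k,j}$ for some scalar $t_{k,j}$.

To find this scalar, evaluate at $f_{j+1}$, which $u_{k+1,j+1}$ kills. Since $u_{k,j}(w)=e^{(a)}\wedge w\wedge f^{(j)}\wedge g^{(c)}/\Delta_{a+1,j,c}$, and similarly for $u_{k+1,j}$, we get
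\[
t_{k,j}=-\frac{u_{k+1,j}(f_{j+1})}{u_{k,j}(f_{j+1})}=-\frac{\Delta_{a-1,j+1,c+1}\,\Delta_{a+1,j,c}}{\Delta_{a,j,c+1}\,\Delta_{a,j+1,c}}.
\]
For $j=0$ this is the first formula in \eqref{eqn:t}. In the quotient $t_{k,b-1}/t_{k,b}$ the factor $\Delta_{a,b,k-b}$ cancels, and the six remaining determinants form $X_{a,b,k-b}(E,F,G)$.
\end{proof}

Summing \eqref{eqn:relation} over $j$ and evaluating at $e_{d-k+1}$, we obtain
\begin{equation}\label{eqn:s}
s_k(F,G):=u^F_{k+1}(e_{d-k+1})-u^G_{k+1}(e_{d-k+1})=t_{k,0}+\dots+t_{k,k-1}.
\end{equation}
Write $\absv{x}=\exp(-v(x))$. If the triple is positive, all terms of this sum have the sign of $t_{k,0}$, and \eqref{eqn:compatible} gives
\begin{equation}\label{eqn:max}
\absv{s_k(F,G)}=\max_{0\leq j<k}\absv{t_{k,j}}.
\end{equation}

\section{The building $\Bcal_d$}\label{sec:building}

\subsection{Norms and apartments}

We use the model of \cite{Par1}. A \emph{norm} on $V$ is a function $\eta\colon V\to\Rbb_{\geq0}$ that vanishes only at $0$ and satisfies $\eta(cu)=\absv{c}\eta(u)$ and $\eta(u+w)\leq\max\{\eta(u),\eta(w)\}$. It is \emph{adapted} to a basis $(u_1,\dots,u_d)$ if
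\[
\eta(c_1u_1+\dots+c_du_d)=\max_k\absv{c_k}\eta(u_k)\qquad\text{for all }c_1,\dots,c_d\in\Kbb.
\]
The points of $\Bcal_d$ are the norms adapted to some basis, up to a positive constant factor. We use the same letter for a norm and its class.

The norms adapted to a given basis $(u_k)$ form an \emph{apartment}, which depends only on the lines $\Kbb u_k$. The \emph{marking} of this basis sends $x\in\Abb^{d-1}$ to the adapted norm with $\eta(u_k)=\exp(-x_k)$. It does not change if we multiply the $u_k$ by signs or by a common scalar.

\begin{definition}\label{def:marking}
The apartment $\Acal_{EG}=\Acal_{GE}$ is the one given by the lines $L_k=(E^{(d-k)}+G^{(k-1)})^\perp$, $1\leq k\leq d$. For a triple $(E,F,G)$, the map $\varphi_{EG}$ is the marking of the basis $u_k\in L_k$ normalized by $u_k(f_1)=1$.
\end{definition}

The following standard criterion is all that we need to know about $\Bcal_d$.

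\begin{lem}\label{lem:adapted}
A norm $\eta$ is adapted to $(u_1,\dots,u_d)$ if and only if $\eta(u_k)\leq\eta(u_k+w)$ for all $k$ and all $w\in\mathrm{Span}(u_1,\dots,u_{k-1})$.
\end{lem}

\begin{proof}
The condition is clearly necessary. Assume that it holds, and let $y=cu_k+w$ with $w$ as above. Then $\eta(cu_k)\leq\eta(y)$, and hence also $\eta(w)=\eta(y-cu_k)\leq\eta(y)$. So $\eta(y)=\max\{\eta(cu_k),\eta(w)\}$, and we conclude by induction on $k$.
\end{proof}

\subsection{Asymptotic cones}\label{ssec:cones}

This subsection matches our setting with that of \cite{Mar}. Fix a non-principal ultrafilter $\omega$ and real numbers $\lambda_n\geq 1$ tending to infinity. The field $\Fbb$ is the ring of real sequences with $\lim_\omega|x_n|^{1/\lambda_n}<\infty$, modulo those for which this limit is $0$. The class of a sequence is its \emph{ultralimit}, and its valuation is $-\lim_\omega\lambda_n^{-1}\log|x_n|$. A non-zero class is positive if $x_n>0$ for $\omega$-almost all $n$. Property \eqref{eqn:compatible} follows from the inequalities $\max\{x_n,y_n\}\leq x_n+y_n\leq2\max\{x_n,y_n\}$ for non-negative reals.

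The ultralimit of a sequence of real flags is obtained by taking ultralimits of orthonormal bases of these flags. In \cite{Mar} one considers sequences of positive real tuples whose ultralimit has the maximum span property. Taking ultralimits is a ring homomorphism, so it commutes with determinants. The determinants of \S\ref{ssec:ratios} are non-zero in the limit. Hence the triple and double ratios of the limit are the ultralimits of the real ones, and they are positive. Thus the limit is a positive tuple in $\Fbb^d$, and our theorems apply to it.

Finally, the preferred marking in \cite{Mar} is that of the bottom snake basis. This is a basis $u_k\in L_k$ in which every $u_k+u_{k+1}$ vanishes on $F^{(1)}$. It agrees with the basis of Definition \ref{def:marking} up to signs and a common scalar, so its marking is $\varphi_{EG}$.

\section{Intersections of flag apartments}\label{sec:main}

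\subsection{Positive triples}\label{ssec:triples}

We keep the notation of \S\ref{ssec:relation}, with an arbitrary basis of $E$.

\begin{prop}\label{prop:key}
Let $(E,F,G)$ be a positive triple, let $\eta\in\Acal_{EG}$, and set $n_k=\eta(u_k^G)$. Then $\eta\in\Acal_{EF}$ if and only if
\begin{equation}\label{eqn:key}
\absv{s_k(F,G)}\,n_k\leq n_{k+1}\qquad\text{for }1\leq k<d.
\end{equation}
\end{prop}

\begin{proof}
If $u\in W_k$, the coefficient of $u^G_k$ in $u$ is $u(e_{d-k+1})$. As $\eta$ is adapted to $(u_k^G)$, this gives
\begin{equation}\label{eqn:lower}
\eta(u)\geq\absv{u(e_{d-k+1})}\,n_k\qquad\text{for all }u\in W_k.
\end{equation}

Suppose that $\eta\in\Acal_{EF}$. By \eqref{eqn:lower} we have $\eta(u_k^F)\geq\eta(u_k^G)$, and exchanging $F$ and $G$ gives equality. Therefore $u^F_{k+1}-u^G_{k+1}$ has norm at most $n_{k+1}$. This form lies in $W_k$, and applying \eqref{eqn:lower} to it yields \eqref{eqn:key}.

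Conversely, suppose that \eqref{eqn:key} holds. By \eqref{eqn:max}, we have $\absv{t_{k,j}}n_k\leq n_{k+1}$ for all $j$. Relation \eqref{eqn:relation} gives
\[
u_{k+1,j}=u^G_{k+1}+\sum_{i<j}t_{k,i}\,u_{k,i}.
\]
Starting from $u_{1,0}=u_1^G$, induction on $k$ shows that $\eta(u_{k,j})\leq n_k$ for all $k$ and $j$. Together with \eqref{eqn:lower}, this gives $\eta(u_k^F)\leq n_k\leq\eta(u_k^F+w)$ for every $w\in W_{k-1}$. By Lemma \ref{lem:adapted}, $\eta\in\Acal_{EF}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:triple}]
Scale the basis of $E$ so that $(u_k^G)$ is the basis of Definition \ref{def:marking}. Then $t_{k,0}=-1$. For $\eta=\varphi_{EG}(x)$ we have $n_k=\exp(-x_k)$, so \eqref{eqn:key} reads $x_k-x_{k+1}\geq-v(s_k(F,G))$. By \eqref{eqn:max} and \eqref{eqn:t}, this is \eqref{eqn:cone1}.

Now apply \eqref{eqn:cone1} to the positive triple $(G,F,E)$. Its normalized basis is the same one in reverse order, so $x$ is replaced by $(x_d,\dots,x_1)$. The inequality of index $d-k$ becomes
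\[
x_{k+1}-x_k\geq\max_{0\leq j<d-k}\ \sum_{b=1}^jv\big(X_{k,b,d-k-b}(G,F,E)\big),
\]
which is \eqref{eqn:cone2} by \eqref{eqn:sym}.
\end{proof}

\begin{remark}
Positivity entered only through \eqref{eqn:max}. Theorem \ref{intro:triple} therefore holds over any valued field, for every triple with the maximum span property such that \eqref{eqn:max} holds for $(E,F,G)$ and for $(G,F,E)$.
\end{remark}

\begin{remark}\label{rmk:order}
In the arXiv version of \cite{Mar}, the statements of Theorems 5.6 and 5.7 form the partial products of triple ratios from the other end of each row. For instance, $v(X_{d-3,2,1})$ appears there where \eqref{eqn:cone1} has $v(X_{d-3,1,2})$. The inequality reached at the end of the proof of \cite[Thm. 5.6]{Mar} agrees with \eqref{eqn:cone1}, so this is a misprint. It matters once $d\geq4$. If $d=4$, $v(X_{1,2,1})=1$ and $v(X_{1,1,2})=-1$, both of our bounds on $x_3-x_4$ are $0$. The printed bounds are $1$ and $0$, and no translation of the marking makes them equal.
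\end{remark}

\subsection{Shearing}

\begin{proof}[Proof of Theorem \ref{intro:shear}]
Let $u_k\in L_k$ satisfy $u_k(f_1)=1$. The basis selected by $H$ is $u_k/u_k(h_1)$, so the norm $\varphi'_{EG}(x)$ takes the value $\exp(-x_k-v(u_k(h_1)))$ on $u_k$. Hence $\varphi'_{EG}(x)=\varphi_{EG}(x+z)$, where $z_k=v(u_k(h_1))$ up to an additive constant. By \eqref{eqn:Z}, $z_{k+1}-z_k=v(Z_{d-k}(E,F,G,H))$.
\end{proof}

\subsection{Monotonicity}

In the next three lemmas, $(E,F,G,H)$ is a positive quadruple. We first consider apartments that share a flag.

\begin{lem}\label{lem:fan}
$\Acal_{EF}\cap\Acal_{EH}\subseteq\Acal_{EG}$.
\end{lem}

\begin{proof}
Use one basis of $E$ for all triples. The numbers $s_k(F,G)$ and $s_k(H,G)$ have the signs of $-u^G_{k+1}(f_1)/u^G_k(f_1)$ and $-u^G_{k+1}(h_1)/u^G_k(h_1)$, respectively. These signs are opposite, by \eqref{eqn:Z} and $Z_{d-k}>0$. So $s_k(F,G)$ and $s_k(G,H)=-s_k(H,G)$ have the same sign. By \eqref{eqn:s} their sum is $s_k(F,H)$, whence
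\[
\absv{s_k(G,H)}\leq\absv{s_k(F,H)}.
\]
Now apply Proposition \ref{prop:key} to the triples $(E,F,H)$ and $(E,G,H)$.
\end{proof}

For opposite sides of the quadrilateral we need an inequality between determinants.

\begin{lem}\label{lem:cross}
For $1\leq k<d$,
\[
B_k:=\frac{(e^{(k)}\wedge g^{(d-k)})\,(f^{(k)}\wedge h^{(d-k)})}{(e^{(k)}\wedge h^{(d-k)})\,(f^{(k)}\wedge g^{(d-k)})}>1.
\]
\end{lem}

\begin{proof}
For $d=2$, the Pl\"ucker relation gives $B_1=1+Z_1>1$.

For $d>2$, the four flags induce flags in $\Kbb^d/E^{(1)}$ with the maximum span property. For the diagonal $EG$, their coordinates of indices $(a,b,c)$ and $i$ are $X_{a+1,b,c}(E,F,G)$, $X_{a+1,b,c}(E,G,H)$ and $Z_{i+1}(E,F,G,H)$. The induced quadruple is thus positive by Theorem \ref{thm:FG}. By cyclic symmetry, we may equally divide by $F^{(1)}$, $G^{(1)}$ or $H^{(1)}$. Iterating, we see that the quadruple induced in each plane
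\[
\Kbb^d\big/\big(E^{(k-p-1)}+F^{(p)}+G^{(d-k-q-1)}+H^{(q)}\big),\qquad 0\leq p<k,\quad 0\leq q<d-k,
\]
is positive. Set $R_{p,q}=e^{(k-p)}\wedge f^{(p)}\wedge g^{(d-k-q)}\wedge h^{(q)}$. The invariant $B_1$ of this planar quadruple is $R_{p,q}R_{p+1,q+1}/(R_{p,q+1}R_{p+1,q})$, and it exceeds $1$. The product of these numbers over all $p,q$ telescopes to $R_{0,0}R_{k,d-k}/(R_{0,d-k}R_{k,0})=B_k$.
\end{proof}

\begin{lem}\label{lem:opposite}
$\Acal_{EH}\cap\Acal_{FG}\subseteq\Acal_{EG}\cap\Acal_{FH}$.
\end{lem}

\begin{proof}
Let $\eta\in\Acal_{EH}\cap\Acal_{FG}$. Since we may reverse the quadruple, it is enough to show that $\eta\in\Acal_{EG}$.

Fix $1\leq k<d$. Let $\pi$ be the projection of $V$ onto $(H^{(d-k)})^\perp$ along $(E^{(k)})^\perp$, and let $\rho$ be the projection onto $Y=(G^{(d-k)})^\perp$ along $(F^{(k)})^\perp$. Each is a coordinate projection in a basis to which $\eta$ is adapted, so neither increases $\eta$. Let $T$ be the restriction of $\rho\pi$ to $Y$.

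The line $\bigwedge^kY$ is spanned by the $k$-form $\gamma=(\,\cdot\wedge g^{(d-k)})$, and $\bigwedge^k(H^{(d-k)})^\perp$ is spanned by $\theta=(\,\cdot\wedge h^{(d-k)})$. The map $\pi$ preserves restrictions to $E^{(k)}$, and $\rho$ preserves restrictions to $F^{(k)}$. Hence they act by
\[
\gamma\ \longmapsto\ \frac{e^{(k)}\wedge g^{(d-k)}}{e^{(k)}\wedge h^{(d-k)}}\,\theta,\qquad\theta\ \longmapsto\ \frac{f^{(k)}\wedge h^{(d-k)}}{f^{(k)}\wedge g^{(d-k)}}\,\gamma.
\]
So $\det T=B_k$, and $\absv{\det T}\geq1$ by Lemma \ref{lem:cross} and \eqref{eqn:compatible}.

As $\eta\in\Acal_{FG}$, its restriction to $Y$ is adapted to some basis $(y_i)$. In this basis, the fact that $T$ does not increase $\eta$ means that $\absv{T_{ij}}\leq\eta(y_j)/\eta(y_i)$ for all $i,j$. By Cramer's rule and $\absv{\det T}\geq1$, the entries of $T^{-1}$ obey the same bounds. Thus $T^{-1}$ does not increase $\eta$ either. For $y\in Y$ and $w\in(E^{(k)})^\perp=W_{d-k}$, we obtain
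\[
\eta(y)\leq\eta(Ty)=\eta(\rho\pi(y+w))\leq\eta(y+w).
\]
Taking $y=u^G_{d-k+1}$ and letting $k$ vary, we conclude from Lemma \ref{lem:adapted} that $\eta\in\Acal_{EG}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:mono}]
Let $\eta\in\Acal_{i_1j_1}\cap\Acal_{i_3j_3}$. We apply the lemmas to four cyclically ordered quadruples of indices. Each step is trivial if its quadruple has a repeated index.

Lemma \ref{lem:opposite} for $(i_1,i_3,j_3,j_1)$ shows that $\eta\in\Acal_{i_1j_3}\cap\Acal_{i_3j_1}$. Lemma \ref{lem:fan} for $(i_1,j_3,j_2,j_1)$ and for $(i_3,j_3,j_2,j_1)$ then shows that $\eta\in\Acal_{i_1j_2}\cap\Acal_{i_3j_2}$. Finally, Lemma \ref{lem:fan} for $(j_2,i_1,i_2,i_3)$ gives $\eta\in\Acal_{i_2j_2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

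\bibitem{GMN} D. Gaiotto, G. Moore and A. Neitzke, \emph{Spectral networks and snakes}, Ann. Henri Poincar\'e \textbf{15} (2014), 61--141.

\bibitem{GS} A. Goncharov and L. Shen, \emph{Geometry of canonical bases and mirror symmetry}, Invent. Math. \textbf{202} (2015), 487--633.

\bibitem{Hit} N. Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology \textbf{31} (1992), 449--473.

\bibitem{Lab} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem{Mar} G. Martone, \emph{Positive configurations of flags in a building and limits of positive representations}, arXiv:1804.02587.

\bibitem{MZ} G. Martone and T. Zhang, \emph{Positively ratioed representations}, Comment. Math. Helv. \textbf{94} (2019), 273--345; arXiv:1609.01245.

\bibitem{MS} J. Morgan and P. Shalen, \emph{Valuations, trees, and degenerations of hyperbolic structures, I}, Ann. of Math. \textbf{120} (1984), 401--476.

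\bibitem{Par1} A. Parreau, \emph{Immeubles affines: construction par les normes et \'etude des isom\'etries}, Contemp. Math. \textbf{262} (2000), 263--302.

\bibitem{Par2} A. Parreau, \emph{Compactification d'espaces de repr\'esentations de groupes de type fini}, Math. Z. \textbf{272} (2012), 51--86.

\bibitem{Par3} A. Parreau, \emph{On triples of ideal chambers in $A_2$-buildings}, Innov. Incidence Geom. \textbf{17} (2019), 109--140.

\bibitem{Par4} A. Parreau, \emph{Invariant subspaces for some surface groups acting on $A_2$-Euclidean buildings}, arXiv:1504.03775.

\end{thebibliography}

\end{document}
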